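\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\cx}{\leq_{cx}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Decoupling for Diseconomies of Scale via Balls and Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Makarychev and Sviridenko on randomized rounding for problems with convex costs. The substance of their theorem is a sharp decoupling inequality. If $Y_1,\dots,Y_n$ are arbitrary nonnegative random variables, and $X_1,\dots,X_n$ have the same marginals but are independent or negatively associated, then
$$\Exp\,\varphi\Big(\sum_{i=1}^n X_i\Big)\leq \Exp\,\varphi\Big(P\sum_{i=1}^n Y_i\Big)$$
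for convex $\varphi$, where $P$ is an independent Poisson random variable with mean 1. To prove it, we throw $P$ weighted balls into $n$ bins. The weight of each ball is distributed as $\sum_i Y_i$, and the load of bin $i$ dominates $X_i$ in the convex order. The inequality follows by adding up the weight first bin by bin and then ball by ball. The argument applies directly to arbitrary distributions.
\end{abstract}

\section{Introduction}

A resource has a diseconomy of scale if its cost grows faster than its load. A standard example is energy efficient routing, where each demand must be sent along one path, and a link with load $x$ costs a multiple of $x^q$, $q\geq 1$. For equal demands, Andrews, Fern\'andez Anta, Zhang, and Zhao~\cite{AAZZ} found a constant factor approximation, and Bampis et al.~\cite{BKLLS} lowered the factor to the fractional Bell number
$$A_q=\Exp[P^q].$$
Here and below, $P$ is a Poisson random variable with mean 1. Makarychev and Sviridenko~\cite{MS} obtained the factor $(1+\varepsilon)A_q$ for arbitrary demands from a general rounding theorem (Theorem~\ref{thm:main} below). In this paper, we give a simpler proof of that theorem.

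The difficulty lies in comparing a sum of independent random variables with a dependent sum that has the same marginals. De la Pe\~na~\cite{Pena} showed that the $q$-th moment of the first is at most a constant times that of the second. De la Pe\~na, Ibragimov, and Sharakhmetov~\cite{PIS} obtained the constant $A_q$ for $q\geq 2$. The general statement is the following.\footnote{Numbers of statements in~\cite{MS} refer to the arXiv version.}

\begin{theorem}[\cite{MS}, Theorems 1.2 and 5.3, Corollary 6.2]\label{thm:decoupling}
Let $(X_1,\dots,X_n)$ and $(Y_1,\dots,Y_n)$ be nonnegative random vectors with the same one-dimensional marginals. Suppose that the $X_i$ are independent or negatively associated (see Section~\ref{sec:na}), and that $P$ is independent of $(Y_1,\dots,Y_n)$. Then, for every continuous convex $\varphi:[0,\infty)\to\bbR$,
\begin{equation}\label{eq:decoupling}
\Exp\,\varphi\Big(\sum_{i=1}^n X_i\Big)\leq \Exp\,\varphi\Big(P\sum_{i=1}^n Y_i\Big).
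\end{equation}
In particular, $\|\sum_i X_i\|_q\leq A_q^{1/q}\,\|\sum_i Y_i\|_q$ for all $q\geq 1$. The constant $A_q^{1/q}$ is the best possible.
\end{theorem}

The proof in~\cite{MS} first assumes that $Y=(Y_1,\dots,Y_n)$ has finite support, and introduces a Bernoulli variable for every pair consisting of an index $i$ and an atom of $Y$. It then makes four comparisons: it splits each $X_i$ over the atoms, merges the variables that belong to one atom, replaces Bernoulli variables with Poisson variables, and conditions on the total of the latter. A discretization argument extends the result to general distributions, and a theorem of Shao~\cite{Shao} extends it to negative association. We know of no other proof of the full statement. De la Pe\~na et al.~\cite{PYAP} recently gave a short proof for $\varphi(x)=x^2$ by expanding the square. Decoupling bounds for sums are also applied to decision theory in~\cite{CPK}, of which we have seen only the abstract.

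Our proof uses one construction. A ball draws a sample of $Y$, takes the weight $W=\sum_i Y_i$, and falls into bin $i$ with probability $Y_i/W$. When we throw $P$ such balls, the loads of the bins are independent. One line of convexity shows that the load of bin $i$ dominates $X_i$, and another shows that the total weight is dominated by $PW$. The atoms of $Y$ play no role. So we need neither the array of Bernoulli variables, nor the steps that merge them and make them Poisson, nor the discretization.

Our contribution is this random choice of a bin and the proof that it leads to. The other ingredients are known, and we prove them only to keep the paper self-contained. Poisson splitting~\cite{Kingman} and the rule for adding inequalities in the convex order~\cite{SS,Shao} are standard. Bounding an independent sum by a compound Poisson sum is classical in risk theory~\cite{BGGS}. The sum of $P$ independent copies of a random variable defines the Kruglov operator, which Astashkin and Sukochev~\cite{AS} use to compare independent summands with disjointly supported ones. From~\cite{MS} we take the use of superadditivity and of Jensen's inequality given $P$, the tight example, and the deduction of the rounding theorem in Section~\ref{sec:main}.

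\subsection{General Framework}

We recall the setting of~\cite{MS}. An instance consists of a polytope $\calP\subseteq[0,1]^n$, numbers $d_{ij}\geq 0$, and nondecreasing convex functions $f_1,\dots,f_k:[0,\infty)\to[0,\infty)$. Its optimal value is
$$IP=\min\Big\{\sum_{j\in[k]} f_j\Big(\sum_{i\in[n]} d_{ij}y_i\Big):\ y\in\calP\cap\{0,1\}^n\Big\}.$$
The relaxation chooses a point $y\in\calP$ and, for each $j$, a distribution on subsets of $[n]$ with marginals~$y$:
\begin{gather}
\min\ \sum_{j\in[k]}\sum_{S\subseteq[n]} f_j\Big(\sum_{i\in S}d_{ij}\Big)z_{jS}\label{LP:obj}\\
y\in\calP,\qquad z\geq 0,\qquad \sum_{S\subseteq[n]}z_{jS}=1\quad\forall j,\qquad \sum_{S\ni i}z_{jS}=y_i\quad\forall i,j.\label{LP:con}
\end{gather}
The loss in rounding is measured by
$$A(f)=\sup_{t>0}\frac{\Exp f(tP)}{f(t)}.$$
We read $0/0$ as $1$, and regard a bound that involves $A(f)=\infty$ as trivial. Jensen's inequality gives $A(f)\geq 1$. If $f(t)=ct^q$ with $c>0$, then $A(f)=A_q$.

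\begin{theorem}[\cite{MS}, Theorem 1.5]\label{thm:main}
Put $D_j=\{i: d_{ij}\neq 0\}$. Let $R$ be a randomized algorithm that rounds each $y\in\calP$ to a point $R(y)\in\calP\cap\{0,1\}^n$ so that
\begin{enumerate}
\item $\Exp R_i(y)=y_i$ for each $i$;
\item for each $j$, the coordinates $R_i(y)$, $i\in D_j$, are independent or negatively associated.
\end{enumerate}
Then every $(y,z)$ that satisfies~(\ref{LP:con}) also satisfies
\begin{equation}\label{eq:main}
\Exp\sum_{j\in[k]} f_j\Big(\sum_{i\in[n]} d_{ij}R_i(y)\Big)\leq\sum_{j\in[k]}A(f_j)\sum_{S\subseteq[n]} f_j\Big(\sum_{i\in S}d_{ij}\Big)z_{jS}.
\end{equation}
If $(y,z)$ is within a factor $1+\varepsilon$ of optimal for LP~(\ref{LP:obj})--(\ref{LP:con}), then the expected cost of $R(y)$ is at most $(1+\varepsilon)\max_j A(f_j)\cdot IP$.
\end{theorem}

Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to the decoupling inequality. Section~\ref{sec:decoupling} contains the new proof of that inequality, and Section~\ref{sec:na} supplies the one extra step needed for negative association. Section~\ref{sec:general} records two variants.

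\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Fix $j$, and draw a set $S$ from the distribution $(z_{jS})_S$. For $i\in D_j$, put $X_i=d_{ij}R_i(y)$ and $Y_i=d_{ij}\ind{i\in S}$. Each of these variables equals $d_{ij}$ with probability $y_i$ and is zero otherwise. The $X_i$ are independent or negatively associated, as positive scaling preserves both properties. The function $f_j$ is convex and nondecreasing, hence continuous. Moreover, $\Exp f_j(tP)\leq A(f_j)f_j(t)$ for all $t\geq 0$; at $t=0$ this holds because $A(f_j)\geq 1$. We apply~(\ref{eq:decoupling}) and then condition on $S$:
$$\Exp f_j\Big(\sum_{i\in[n]} d_{ij}R_i(y)\Big)\leq \Exp f_j\Big(P\sum_{i\in S}d_{ij}\Big)\leq A(f_j)\sum_{S\subseteq[n]} f_j\Big(\sum_{i\in S}d_{ij}\Big)z_{jS}.$$
Summing over $j$ gives~(\ref{eq:main}). The last claim follows because the LP optimum is at most $IP$: an integral $y\in\calP$ extends to an LP solution of the same cost, with $z_{jS}=1$ for $S=\{i:y_i=1\}$.
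\end{proof}

\section{Decoupling Inequality}\label{sec:decoupling}

We now prove Theorem~\ref{thm:decoupling}, using the language of the convex order.

\begin{definition}
For nonnegative random variables $U$ and $V$, we write $U\cx V$ if $\Exp\varphi(U)\leq\Exp\varphi(V)$ for all continuous convex $\varphi:[0,\infty)\to\bbR$. Infinite expectations are allowed.
\end{definition}

Call such a $\varphi$ a \emph{test function} if it is monotone and $\varphi(0)=0$. It is enough to check the definition on test functions. Indeed, additive constants do not matter, and a nonmonotone $\varphi$ has a minimum point $a$, so that $\varphi(x)+\varphi(a)=\varphi(\min\{x,a\})+\varphi(\max\{x,a\})$. Both terms on the right are convex and monotone, and the first is bounded. A test function has constant sign, so its expectations always exist, and we may exchange them with sums and integrals. For $x,x_1,\dots,x_m\geq 0$ and $\lambda\in[0,1]$, a test function satisfies
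\begin{equation}\label{eq:convex}
\varphi(\lambda x)\leq\lambda\varphi(x)\qquad\text{and}\qquad \sum_{r=1}^m\varphi(x_r)\leq\varphi\Big(\sum_{r=1}^m x_r\Big).
\end{equation}
The first inequality is convexity. To get the second, apply the first with $x=x_1+\dots+x_m$ and $\lambda=x_r/x$, and sum over $r$.

We prove~(\ref{eq:decoupling}) with an intermediate term, which is tight for every distribution of $\sum_i Y_i$. (For finitely supported $Y$, this term is implicit in the proof in~\cite{MS}.)

\begin{theorem}\label{thm:cx}
Let $W$ be a nonnegative random variable and let $W_1,W_2,\dots$ be copies of it, with $P,W,W_1,W_2,\dots$ independent.

I. If $X_i$ and $Y_i$ are as in Theorem~\ref{thm:decoupling} and $\sum_i Y_i=W$, then
\begin{equation}\label{eq:cx}
\sum_{i=1}^n X_i\ \cx\ \sum_{r=1}^P W_r\ \cx\ PW.
\end{equation}

II. For each $n$ there are $X_i^{(n)}$ and $Y_i^{(n)}$, $i\in[n]$, as in part I, with the $X_i^{(n)}$ independent, such that every nonnegative Borel function $\varphi$ satisfies
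$$\liminf_{n\to\infty}\ \Exp\,\varphi\Big(\sum_{i=1}^n X_i^{(n)}\Big)\geq\Exp\,\varphi\Big(\sum_{r=1}^P W_r\Big).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decoupling}]
Part I contains~(\ref{eq:decoupling}), and $\Exp[(PW)^q]=A_q\,\Exp[W^q]$ gives the bound on norms. For $W=1$, the last two terms of~(\ref{eq:cx}) both equal $P$. So part II shows that~(\ref{eq:decoupling}) is tight for every nonnegative $\varphi$, and in particular for $\varphi(x)=x^q$.\footnote{The case $W=1$ is Theorem 5.3(II) of~\cite{MS}, where the factor $1+\varepsilon$ should read $1-\varepsilon$.}
\end{proof}

\begin{proof}[Proof of part II]
Give all of $W$ to one coordinate of $Y^{(n)}$, chosen uniformly and independently of $W$. Let $X_i^{(n)}=B_iW_i$, where the $B_i$ are fresh independent Bernoulli variables with mean $1/n$. Then
$$\Exp\,\varphi\Big(\sum_{i=1}^n X_i^{(n)}\Big)=\sum_{m\geq 0}\Pr(B_1+\dots+B_n=m)\;\Exp\,\varphi(W_1+\dots+W_m).$$
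The binomial probabilities tend to $\Pr(P=m)$, and Fatou's lemma completes the proof.
\end{proof}

For part I, we need the familiar fact that inequalities in the convex order can be added.

\begin{lemma}[\cite{SS}, Theorem 3.A.12, and \cite{Shao}]\label{lem:add}
Let $X_1,\dots,X_n\geq 0$ be independent or negatively associated, and let $L_1,\dots,L_n\geq 0$ be independent. If $X_i\cx L_i$ for each $i$, then $\sum_i X_i\cx\sum_i L_i$.
\end{lemma}

\begin{proof}
Take the two vectors to be independent of each other, and exchange one summand at a time. We must show that $V+X_i\cx V+L_i$, where $V=L_1+\dots+L_{i-1}+X_{i+1}+\dots+X_n$. Let $X_i'$ be a copy of $X_i$ that is independent of everything else. Then
\begin{equation}\label{eq:swap}
V+X_i\ \cx\ V+X_i'\ \cx\ V+L_i.
\end{equation}
The second comparison follows by conditioning on $V$, since $x\mapsto\varphi(v+x)$ is convex. In the independent case, the first is an equality of distributions. We check it for negatively associated variables in Section~\ref{sec:na}.
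\end{proof}

\begin{proof}[Proof of part I]
Given $Y$, choose a bin $I\in[n]$ with
$$\Pr(I=i\mid Y)=Y_i/W,$$
where $Y_i/W$ means $1/n$ if $W=0$. Let $(W_r,I_r)$, $r\geq 1$, be independent copies of $(W,I)$, independent of $P$. For $r=1,\dots,P$, put a ball of weight $W_r$ into bin $I_r$. The load of bin $i$ is
$$L_i=\sum_{r=1}^P\ind{I_r=i}\,W_r.$$

\emph{The loads are independent.} This is Poisson splitting. Explicitly, $\Exp[s^P]=e^{s-1}$, so the joint Laplace transform factors: for $t_1,\dots,t_n\geq 0$,
$$\Exp\, e^{-\sum_i t_iL_i}=\exp\Big(\Exp\, e^{-t_IW}-1\Big)=\prod_{i=1}^n\exp\Big(\Exp\big[\ind{I=i}\,(e^{-t_iW}-1)\big]\Big).$$

\emph{Bin by bin.} Let $\varphi$ be a test function. Then
\begin{equation}\label{eq:bin}
\Exp\,\varphi(Y_i)\leq\Exp\Big[\frac{Y_i}{W}\,\varphi(W)\Big]=\Exp\big[\ind{I=i}\,\varphi(W)\big]=\Exp\sum_{r=1}^P\ind{I_r=i}\,\varphi(W_r)\leq\Exp\,\varphi(L_i).
\end{equation}
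The two inequalities are those of~(\ref{eq:convex}), and the two equalities use the definition of $I$ and $\Exp P=1$. Thus $X_i\cx L_i$, and Lemma~\ref{lem:add} gives
$$\sum_{i=1}^n X_i\ \cx\ \sum_{i=1}^n L_i=\sum_{r=1}^P W_r.$$

\emph{Ball by ball.} For every $m\geq 1$, convexity gives
$$\Exp\,\varphi\Big(\sum_{r=1}^m W_r\Big)\leq\frac1m\sum_{r=1}^m\Exp\,\varphi(mW_r)=\Exp\,\varphi(mW).$$
For $m=0$, both ends are zero. Averaging over the value $m$ of $P$, we get $\sum_{r=1}^P W_r\cx PW$.
\end{proof}

\section{Negatively Associated Random Variables}\label{sec:na}

It remains to justify the first comparison in~(\ref{eq:swap}) under negative association. The fact is due to Shao~\cite{Shao}.

\begin{definition}[Joag-Dev and Proschan~\cite{JP}]
The variables $X_1,\dots,X_n$ are negatively associated if $\Exp[gh]\leq\Exp[g]\,\Exp[h]$ whenever $g$ and $h$ are bounded nondecreasing functions of two disjoint sets of these variables.
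\end{definition}

By monotone convergence, the same inequality holds for unbounded nonnegative $g$ and $h$. Let $\varphi$ be a test function with right derivative $\varphi'$. For $v,x\geq 0$,
\begin{equation}\label{eq:ftc}
\varphi(v+x)=\varphi(v)+\int_0^\infty\ind{x>t}\,\varphi'(v+t)\,dt,
\end{equation}
and $\varphi$ and $\varphi'$ have the same constant sign. Fix $t>0$. Given $L_1,\dots,L_{i-1}$, the variable $\varphi'(V+t)$ is a nondecreasing function of $X_{i+1},\dots,X_n$. It is either nonnegative or confined to $[\varphi'(t),0]$. We apply negative association conditionally on $L_1,\dots,L_{i-1}$ and average:
$$\Exp\big[\ind{X_i>t}\,\varphi'(V+t)\big]\leq\Pr(X_i>t)\,\Exp\,\varphi'(V+t)=\Exp\big[\ind{X_i'>t}\,\varphi'(V+t)\big].$$
Integrating over $t$ and using~(\ref{eq:ftc}), we obtain $\Exp\varphi(V+X_i)\leq\Exp\varphi(V+X_i')$. This completes the proof of Lemma~\ref{lem:add}, and hence of Theorems~\ref{thm:decoupling}, \ref{thm:main}, and~\ref{thm:cx}.\qed

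\section{Generalizations}\label{sec:general}

Two variants from~\cite{MS} follow from the same proof. First, for a continuous concave function $f$, inequality~(\ref{eq:decoupling}) is reversed, as we see by taking $\varphi=-f$. So if the $f_j$ are nonnegative, continuous and concave, the argument of Section~\ref{sec:main} gives the reverse of~(\ref{eq:main}), with $\inf_{t>0}\Exp f_j(tP)/f_j(t)$ in place of $A(f_j)$. This is the guarantee for maximization problems in \cite[Section~7]{MS}.

Second, we used the equality of marginals only to pass from~(\ref{eq:bin}) to $X_i\cx L_i$, so it suffices to assume that $X_i\cx Y_i$. This holds, for example, if $X_i$ is a Bernoulli variable and $Y_i$ is a nonnegative integer variable with the same mean, because $Y_i\,\varphi(1)\leq\varphi(Y_i)$ by~(\ref{eq:convex}). We thus recover \cite[Corollary~A.1]{MS}.

\begin{thebibliography}{99}

\bibitem{AAZZ} M. Andrews, A. Fern\'andez Anta, L. Zhang, and W. Zhao.
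Routing for power minimization in the speed scaling model.
IEEE/ACM Transactions on Networking 20(1) (2012), 285--294.

\bibitem{AS} S. V. Astashkin and F. A. Sukochev.
Best constants in Rosenthal-type inequalities and the Kruglov operator.
Annals of Probability 38 (2010). arXiv:1011.1381.

\bibitem{BKLLS} E. Bampis, A. Kononov, D. Letsios, G. Lucarelli, and M. Sviridenko.
Energy efficient scheduling and routing via randomized rounding.
FSTTCS 2013, 449--460.

\bibitem{BGGS} H. B\"uhlmann, B. Gagliardi, H. U. Gerber, and E. Straub.
Some inequalities for stop-loss premiums.
ASTIN Bulletin 9 (1977), 75--83.

\bibitem{CPK} L. Chollete, V. de la Pe\~na, and M. Klass.
The price of independence in a model with unknown dependence.
Mathematical Social Sciences 123 (2023).

\bibitem{JP} K. Joag-Dev and F. Proschan.
Negative association of random variables with applications.
Annals of Statistics 11(1) (1983), 286--295.

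\bibitem{Kingman} J. F. C. Kingman.
Poisson Processes. Oxford University Press, 1993.

\bibitem{MS} K. Makarychev and M. Sviridenko.
Solving optimization problems with diseconomies of scale via decoupling.
Journal of the ACM 65(6) (2018). Conference version in FOCS 2014. arXiv:1404.3248.

\bibitem{Pena} V. de la Pe\~na.
Bounds on the expectation of functions of martingales and sums of positive RVs in terms of norms of sums of independent random variables.
Proceedings of the American Mathematical Society 108(1) (1990), 233--239.

\bibitem{PIS} V. de la Pe\~na, R. Ibragimov, and S. Sharakhmetov.
On extremal distributions and sharp $L_p$-bounds for sums of multilinear forms.
Annals of Probability 31(2) (2003), 630--675.

\bibitem{PYAP} V. H. de la Pe\~na, H. Yao, D. Alemayehu, and V. K. de la Pe\~na.
Sharp decoupling inequalities for the variances and second moments of sums of dependent random variables.
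arXiv:2512.19063.

\bibitem{SS} M. Shaked and J. G. Shanthikumar.
Stochastic Orders. Springer, 2007.

\bibitem{Shao} Q.-M. Shao.
A comparison theorem on moment inequalities between negatively associated and independent random variables.
Journal of Theoretical Probability 13(2) (2000), 343--356.

\end{thebibliography}

\end{document}
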